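\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm0}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Griff}{\mathrm{Griff}}

\title[Special curves on Prym varieties]{On algebraic equivalences among the special curves on a very general Prym variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
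A pencil on the base of an \'etale double cover determines two special curves in the Prym variety. We find all algebraic equivalences among the special curves of the minimal pencils on a very general Prym variety of any odd dimension $p\ge5$. It follows that its Griffiths group in each codimension $p/2<j<p$ contains exponentially many classes that are independent modulo the tautological ring.
\end{abstract}

\maketitle

\section{Introduction}

For a principally polarized abelian variety $(X,\theta)$ of dimension $p$, write $A^*(X)$ for the ring of $\bQ$-cycles up to \emph{algebraic} equivalence. By \cite{B86} it is the direct sum of the spaces $A^j(X)_{(s)}$ on which $k^*$ acts by $k^{2j-s}$ for every integer $k$, and the Fourier transform $\mathcal F$ maps $A^j(X)_{(s)}$ isomorphically onto $A^{p-j+s}(X)_{(s)}$. We write $z_{(s)}$ for the components of a class $z$. For a 1-cycle we have $k_*z_{(s)}=k^{s+2}z_{(s)}$. When $s>0$, the space $A^j(X)_{(s)}$ lies in the Griffiths group $\Griff^j(X)_\bQ$ of homologically trivial classes.

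Let $\pi\colon\tC\to C$ be a connected \'etale double cover of a smooth curve of genus $g$, with involution $\sigma$ and 2-torsion line bundle $\eta$. Its Prym variety $P$ has dimension $p=g-1$, see \cite{Mu74}. The class $[\tC]$ of the Abel-Prym curve generates, under intersection and Pontryagin products, $\mathcal F$ and the maps $k^*$, the tautological ring $\mathscr T(P,\tC)\subset A^*(P)$ of \cite[Def.~1]{A12}.

Linear systems on $C$ give further cycles on $P$, the special subvarieties of Welters and Beauville \cite{B82}. Let $f\colon C\to\bP^1$ have degree $n\ge3$ and put $L=f^*\cO(1)$. The fiber $\Nm^{-1}(L)\subset\Pic^n(\tC)$ consists of two translates of $P$. The curve of effective divisors on $\tC$ that push forward to a fiber of $f$ therefore splits into two halves $W^+,W^-\subset\tC^{(n)}$. Replacing one point $x$ of a divisor by $\sigma x$ exchanges the halves. Pushing $W^\pm$ forward to $\Pic^n(\tC)$ and translating into $P$, we obtain the \emph{special curves} $V^\pm$, with well-defined classes in $A^{p-1}(P)$. The cases $n=3$ and $n=4$ are the trigonal construction of Recillas and the tetragonal construction of Donagi, see \cite{Do92}.

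The two special curves are homologous. Arap \cite{A12} showed, under mild hypotheses on the linear system, that the two special subvarieties are algebraically equivalent and tautological when the Brill-Noether number $\rho$ is positive. For pencils on a general curve this leaves the case $\rho=0$, that is,
\begin{equation}\label{num}
g=2s+2,\qquad p=2s+1,\qquad n=s+2.
\end{equation}
Here $C$ has exactly
\[
N=\frac{(2s+2)!}{(s+1)!\,(s+2)!}
\]
pencils $L_1,\dots,L_N$ of degree $n$, so that $P$ contains $2N$ special curves $V_i^\pm$.

The first two dimensions are understood. For $p=3$ the difference $V_i^+-V_i^-$ is the Ceresa cycle \cite{Ce83}. For $p=5$ the $V_i^\pm$ are ten of the $27$ Abel-Prym curves, whose algebraic equivalences were found by Arap and Varley \cite{AV} using a non-vanishing theorem of Fakhruddin \cite{Fa96}. In these dimensions a general abelian variety is a Prym variety, and isogenies make the Griffiths group infinite-dimensional \cite{No89,Fa96}. For $p\ge6$, Fakhruddin proved that $\Griff^j(P)_\bQ\ne0$ for $3\le j\le p-1$ by means of the tautological class $[\tC]_{(2)}$. We are not aware of any earlier non-tautological class on a very general Prym variety of dimension at least $6$. Our main result treats all odd dimensions.

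\begin{thm0}[=Theorem \ref{main}]
Let $P$ be a very general Prym variety of dimension $p=2s+1\ge5$. The $N$ classes $[V_i^+]-[V_i^-]$ are linearly independent modulo $\mathscr T(P,\tC)$. The $\bQ$-vector space of algebraic equivalences among the $2N$ special curves has dimension $N-1$ and is spanned by the relations
\[
V_i^++V_i^-\sim V_j^++V_j^-.
\]
\end{thm0}

Consequently $\Griff^j(P)_\bQ$ contains $N$ classes that are independent modulo the tautological ring, for every $j$ with $p/2<j<p$ (Corollary \ref{griff}). For $p=7,9,11$ we have $N=14,42,132$, and $N$ has the order of growth of $2^p/p^{3/2}$. We also show that, for pencils, the hypothesis $\rho>0$ in Arap's theorem cannot be weakened in any degree or genus: the special curves of a very general cover with $\rho\le0$ are never algebraically equivalent (Corollary \ref{gonal}). We do not settle the case $\rho=0$ for linear systems of dimension at least $2$. We also obtain nothing about very general abelian varieties of dimension at least $6$, which are not Prym varieties.

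The main step is Lemma \ref{key}, which computes an infinitesimal invariant of the kind introduced by Nori \cite{No93} and Voisin \cite{Vo14}. In genus $2s+2$ one can write $\eta=\cO(E-E')$ with $E,E'$ effective of degree $s+1$. The points of $E$ are then linearly dependent on the Prym-canonical curve. This dependence turns the Schiffer variations at $E$ into a linear functional that kills algebraically trivial cycles. Its value on $V^+-V^-$ is a product of two determinants, and we show that both are non-zero. Independence then follows from monodromy, as in \cite{AV}. The idea of taking an eigencomponent of the preimage of a linear system goes back to Schoen \cite{Sc88}, who applied it to the canonical system.

The ground field is $\bC$. A very general point is one outside a countable union of proper closed subvarieties.

\section{Infinitesimal invariants}

Let $\mathcal Y\to B$ be a smooth projective family of relative dimension $d$ over a smooth variety, and let $Y$ be its fiber at $b$. For a subspace $U\subset T_bB$, dividing $\Omega_{\mathcal Y}|_Y$ by the annihilator of $U$ gives a vector bundle $\Omega_U$ on $Y$ and an exact sequence
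\[
0\to U^*\otimes\cO_Y\to\Omega_U\to\Omega_Y\to0.
\]
We put $\Omega^k_U=\bigwedge^k\Omega_U$. For $t\in T_bB$ and $\omega\in H^0(\Omega_Y)$, let $t\cdot\omega\in H^1(\cO_Y)$ be the cup product of $\omega$ with the Kodaira-Spencer class of $t$. The form $\omega$ lifts to a section of $\Omega_U$ if and only if $U\cdot\omega=0$.

Suppose that $\dim U=s$. The class in $H^{d-1}(\mathcal Y,\Omega_{\mathcal Y}^{d-1})$ of a cycle $\mathcal Z\in CH^{d-1}(\mathcal Y)_\bQ$ restricts to a class $[\mathcal Z]_U\in H^{d-1}(Y,\Omega_U^{d-1})$. For $\xi\in H^1(Y,\Omega_U^{s+1})$ define
\[
\langle\mathcal Z,\xi\rangle=\int_Y[\mathcal Z]_U\cup\xi\in\det U^*,
\]
using $\Omega_U^{d+s}=K_Y\otimes\det U^*$. Gysin maps in Hodge cohomology are dual to pull-backs and commute with base change. Hence for a morphism $\iota$ of smooth projective families over $B$ we have the projection formula
\begin{equation}\label{proj}
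\langle\iota_*\mathcal Z,\xi\rangle=\langle\mathcal Z,\iota^*\xi\rangle.
\end{equation}

On an abelian scheme, a form $\omega$ with $U\cdot\omega=0$ has a unique lift $\tw$ whose pull-back by the zero section vanishes. By uniqueness $k^*\tw=k\tw$, and the addition map pulls $\tw$ back to $\mathrm{pr}_1^*\tw+\mathrm{pr}_2^*\tw$.

The next statement is a concrete form of Voisin's criterion \cite[\S1.2]{Vo14}. We give a direct proof.

\begin{proposition}[Vanishing principle]\label{van}
Let $\mathcal P\to B$ be a projective abelian scheme with fiber $P$ at $b$. Let $t_0,\dots,t_s\in T_bB$, and suppose that $t_1,\dots,t_s$ is a basis of a subspace $U$. Let $\omega_1,\dots,\omega_{s+1},\alpha_1,\dots,\alpha_s\in H^0(\Omega_P)$ and $0\ne v\in H^1(\cO_P)$ satisfy
\[
t_i\cdot\omega_j=0\ \text{ for all }i,j,\qquad
t_i\cdot\alpha_k=0\ \text{ for }i\ne0,k,\qquad
t_0\cdot\alpha_k=v.
\]
Put $\xi=\tw_1\wedge\dots\wedge\tw_{s+1}\cup v\in H^1(P,\Omega_U^{s+1})$. Then $\langle\iota_*\mathcal D,\xi\rangle=0$ for every smooth projective family of surfaces $\mathcal S\to B$, every $B$-morphism $\iota\colon\mathcal S\to\mathcal P$ and every divisor $\mathcal D$ on $\mathcal S$ that is homologically trivial on the fiber $S$ at $b$.
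\end{proposition}

\begin{proof}
Let $db_1,\dots,db_s$ be the dual basis of $U^*$. The class $[\mathcal D]_U$ maps to zero in $H^1(\Omega_S)$, so it is the image of some $\sum_k db_k\otimes\beta_k$ with $\beta_k\in H^1(\cO_S)$. Wedge product with $db_k$ factors through $\Omega_U^{s+1}\to\Omega_{U_k}^{s+1}$, where $U_k=\ker db_k$. By \eqref{proj} it is enough to prove that the image $\xi_k\in H^1(P,\Omega_{U_k}^{s+1})$ of $\xi$ satisfies $\iota^*\xi_k=0$.

We have $t_0\notin U_k$, since $U_k$ kills $\alpha_k$ and $t_0$ does not. With $U'=U_k\oplus\bC t_0$ there are exact sequences
\[
0\to\Omega_{U_k}^{m-1}\to\Omega_{U'}^m\to\Omega_{U_k}^m\to0
\]
on $P$ and on $S$. Their connecting maps $\partial$ obey the Leibniz rule and commute with $\iota^*$. For the lifts to $\Omega_{U_k}$ we have $\partial\tw_j=t_0\cdot\omega_j=0$ and $\partial\tilde\alpha_k=v$. Hence
\[
\xi_k=\pm\partial(\tw_1\wedge\dots\wedge\tw_{s+1}\wedge\tilde\alpha_k).
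\]
On $S$ the bundle $\Omega_{U_k}$ has rank $s+1$, so this product of $s+2$ sections pulls back to zero.
\end{proof}

To evaluate $\xi$ on special curves we order the points of the fibers of $f$. Let $D\subset C^n$ be the closure of the set of orderings of the reduced fibers. Its preimage in $\tC^n$ is a disjoint union $\Gamma^+\sqcup\Gamma^-$, where $\Gamma^\pm\to W^\pm$ has degree $n!$. Permutations of the coordinates preserve $\Gamma^+$ and $\Gamma^-$. The involution $\sigma_k$, which applies $\sigma$ to the $k$-th coordinate, exchanges them. Define
\[
\psi\colon\tC\to P,\quad\psi(x)=2x-2\sigma x,\qquad
\Sigma\colon\tC^n\to P,\quad\Sigma=\sum_k\psi\circ\mathrm{pr}_k.
\]
Then $\psi\circ\sigma=-\psi$. If a point of $\Gamma^\pm$ has underlying divisor $G$, then $\Sigma$ maps it to the class of $4G-2\pi^*L$. Therefore
\begin{equation}\label{gamma}
\Sigma_*[\Gamma^\pm]=n!\cdot4_*[V^\pm]\quad\text{in }A^{p-1}(P).
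\end{equation}

In the rest of this section $g$ and $n$ are as in \eqref{num}, with $s\ge1$.

\begin{definition}\label{adm}
A pair of disjoint effective divisors $E=x_0+\dots+x_s$ and $E'$ of degree $s+1$ is \emph{admissible} for $(C,\eta,f)$ if
\begin{enumerate}
\item[(a)] $\eta\simeq\cO(E-E')$;
\item[(b)] $H^1(\cO(E+E'))=H^1(L(E))=H^1(L(E'))=0$;
\item[(c)] the points $f(x_0),\dots,f(x_s)$ are distinct and $f$ is \'etale over them.
\end{enumerate}
\end{definition}

By Riemann-Roch, (b) says that
\begin{equation}\label{rr}
h^0(\cO(E+E'))=1,\qquad h^0(L(E))=h^0(L(E'))=2.
\end{equation}
In particular, every section of $L(E)$ or of $L(E')$ comes from $L$.

\begin{lemma}\label{key}
Consider a family of towers $\tC\to C\to\bP^1$ over a smooth variety $B$, in which the halves are labelled and the normalizations of $\Gamma^\pm$ form smooth families. Let $\mathcal Z=\Sigma_*(\Gamma^+-\Gamma^-)$ on the family of Prym varieties. Suppose that the Kodaira-Spencer map $T_bB\to H^1(T_C)$ is surjective and that the fiber at $b$ has an admissible pair. Then there are data as in Proposition \ref{van} for which $\langle\mathcal Z,\xi\rangle\ne0$.
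\end{lemma}

\begin{proof}
Using $\psi^*$, identify $H^0(\Omega_P)$ with $H^0(K_C\otimes\eta)$ and $H^1(\cO_P)$ with $H^1(\eta)$. We regard these as spaces of anti-invariant classes on $\tC$.

\emph{Step 1: the data.} Choose $t_i\in T_bB$ whose Kodaira-Spencer class is a Schiffer variation at $x_i$, that is, a generator of the kernel of $H^1(T_C)\to H^1(T_C(x_i))$. After trivializing the fibers at $x_i$ we have $t_i\cdot\omega=\omega(x_i)v_i$, where $v_i\in H^1(\eta)$ is Serre dual to a non-zero multiple of evaluation at $x_i$.

By (a) we have $K_C\otimes\eta(-E)\simeq K_C(-E')$. Since $h^0(\cO(E'))=1$ and no $x_i$ lies on $E'$, Riemann-Roch gives
\[
h^0(K_C(-E'))=h^0(K_C(x_i-E'))=s+1,\quad h^0(K_C(x_0+x_k-E'))=s+2.
\]
Let $\omega_1,\dots,\omega_{s+1}$ be a basis of the sections of $K_C\otimes\eta$ that vanish on $E$. For $1\le k\le s$ the same equalities provide a section $\alpha_k$ that vanishes at $x_i$ for $i\ne0,k$ and at neither $x_0$ nor $x_k$. In particular all $v_i$ are non-zero and $t_k\cdot\alpha_k\ne0$, so $t_1,\dots,t_s$ are independent. After scaling the $\alpha_k$, the hypotheses of Proposition \ref{van} hold with $v=v_0$.

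\emph{Step 2: reduction to a form on $\tC$.} Recall that $n=s+2$. The class $\Sigma^*\xi$ is the sum, over all maps $\kappa\colon\{1,\dots,n\}\to\{1,\dots,n\}$, of the classes
\[
\mathrm{pr}_{\kappa(1)}^*\tw_1\wedge\dots\wedge\mathrm{pr}_{\kappa(s+1)}^*\tw_{s+1}\cup\mathrm{pr}_{\kappa(n)}^*v.
\]
If $\kappa$ misses an index $k$, this class is invariant under $\sigma_k$, so it has the same integral over $\Gamma^+$ and $\Gamma^-$. If $\kappa$ is bijective, the two integrals are opposite and do not depend on $\kappa$. Thus
\[
\langle\mathcal Z,\xi\rangle=2\,n!\int_{\Gamma^+}\Theta\cup\mathrm{pr}_n^*v
=2\,n!\int_{\tC}\Psi\cup v.
\]
Here $\Theta=\mathrm{pr}_1^*\tw_1\wedge\dots\wedge\mathrm{pr}_{s+1}^*\tw_{s+1}$ is a holomorphic 1-form with values in $\det U^*$ on the normalization of $\Gamma^+$, and $\Psi$ is its trace under $\mathrm{pr}_n$. The involution $\sigma_1\sigma_n$ preserves $\Gamma^+$ and negates $\Theta$, so $\Psi$ is anti-invariant. By the choice of $v$, it remains to show that $\Psi$ does not vanish at a point $\tilde x_0$ over $x_0$.

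\emph{Step 3: the value of $\Psi$.} Choose an affine coordinate $\lambda$ on $\bP^1$ that is finite at $f(x_0)$, and regard it as a rational function on the family of curves. For $1\le i\le s$, the vector $t_i$ lifts to a rational section $\tau_i$ of the dual of $\Omega_U$ on $C$ whose only pole is a simple pole at $x_i$, with non-zero polar part tangent to $C$. This restates the definition of a Schiffer variation. Put $\varphi_i=d\lambda(\tau_i)$. Then $\varphi_i\partial_\lambda$ is a section of $f^*T_{\bP^1}(x_i)=L^2(x_i)$. It does have a pole at $x_i$, because $f$ is unramified there.

Extend $\omega_j$ to a rational section of $\Omega_U$ on $\tC$ by requiring it to kill $\tau_1,\dots,\tau_s$. This section is regular, since $\omega_j$ vanishes over each $x_i$. It is anti-invariant, and an anti-invariant lift is unique, so it equals $\tw_j$. Writing $\omega_j=a_j\,d\lambda$ on $\tC$, we obtain
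\begin{equation}\label{lift}
\tw_j=a_j\Big(d\lambda-\sum_{i=1}^s\varphi_i\,db_i\Big).
\end{equation}

Let $x_0+z_1+\dots+z_{s+1}$ be the fiber of $f$ through $x_0$. By (c) it is reduced and no $z_k$ lies on $E$. Choose lifts $\tilde z_k$ with $(\tilde z_1,\dots,\tilde z_{s+1},\tilde x_0)\in\Gamma^+$. The points of $\Gamma^+$ over $\tilde x_0$ arise from this one by permuting the $\tilde z_k$ and applying $\sigma$ to an even number of them. The $a_j$ are anti-invariant and the $\varphi_i$ are invariant. Summing $\Theta$ over these points with the help of \eqref{lift} gives
\begin{equation}\label{dets}
\Psi(\tilde x_0)=\pm2^s\,\Delta_1\Delta_2\;d\lambda\otimes(db_1\wedge\dots\wedge db_s),
\end{equation}
where
\[
\Delta_1=\det\big(a_j(\tilde z_k)\big)_{1\le j,k\le s+1},\qquad
\Delta_2=\det\big(1,\varphi_1(z_k),\dots,\varphi_s(z_k)\big)_{1\le k\le s+1}.
\]

\emph{Step 4: the determinants.} If $\Delta_1=0$, a non-zero combination of the $\omega_j$ vanishes at all $z_k$. It gives a section of
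\[
K_C\otimes\eta\Big(-E-\sum z_k\Big)\simeq K_C\otimes L(E'-x_0)^{-1}.
\]
But $x_0$ is not a base point of the pencil $|L(E')|=|L|+E'$. Hence $L(E'-x_0)$ has degree $g$ and $h^0=1$, so it has $h^1=0$. By Serre duality $\Delta_1\ne0$.

Suppose that $c+\sum c_i\varphi_i$ vanishes at all $z_k$. Then $(c+\sum c_i\varphi_i)\partial_\lambda$ is a section of
\[
L^2\Big(x_1+\dots+x_s-\sum z_k\Big)\simeq L(E).
\]
By \eqref{rr} every section of this bundle vanishes along $E$. So our section, viewed as a rational section of $L^2$, has no pole at any $x_i$. This forces all $c_i=0$, and then $c=0$. Hence $\Delta_2\ne0$, and \eqref{dets} finishes the proof.
\end{proof}

A dimension count does not produce admissible pairs, because $\eta$ is not a general point of the Jacobian. We construct one on a nodal curve instead.

\begin{lemma}\label{exist}
There is a triple $(C,\eta,f)$, with $C$ smooth of genus $2s+2$, $\eta$ of order $2$, $\deg f=s+2$ and $H^1(L^2)=0$, all of whose small deformations have an admissible pair.
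\end{lemma}

\begin{proof}
Put $q=s+1\ge2$ and let $\zeta$ be a primitive $2q$-th root of unity. For a rational function $h$ on $\bP^1$ put $\delta h(x)=h(x)-h(\zeta x)$. If $\delta h=0$, then $h$ is a function of $x^{2q}$.

To a pencil $\langle A,A'\rangle$ of polynomials of degree at most $q+1$ attach its discrete Wronskian
\[
\big(A(x)A'(\zeta x)-A(\zeta x)A'(x)\big)/x.
\]
This is a polynomial of degree at most $2q$, and it is non-zero because $q+1<2q$. We get a morphism $w\colon\mathrm{Gr}(2,q+2)\to\bP^{2q}$ that is linear in the Pl\"ucker coordinates. It is therefore finite, and it is surjective because both sides have dimension $2q$.

Let $f=A/A'$ be general. Then $w$ is \'etale at its pencil, and the zeros of $\delta f$ are simple and consist of $0$, $\infty$ and $2q$ general points $c_1,\dots,c_{2q}$. The polar divisor $F$ of $f$ consists of $q+1$ points of $\bC^*$, no two of which differ by a power of $\zeta$. The fiber of $f$ through $0$ is the zero set of a general polynomial vanishing at $0$. So it is reduced and contains no pair $c_k,\zeta c_k$.

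Let $C_0$ be the nodal curve of genus $2q$ obtained by identifying $c_k$ with $\zeta c_k$ for each $k$. The function $f$ descends to $C_0$, with $L=\cO(F)$. Put $E=q\cdot0$ and $E'=q\cdot\infty$. We check that $H^1(L^2)=0$ and that \eqref{rr} holds on $C_0$.

A first order variation $f+\epsilon h$, with $h\in H^0(\bP^1,\cO(2F))$, moves $c_k$ by $-\epsilon\,\delta h(c_k)/(\delta f)'(c_k)$. Since $w$ is \'etale, the map $h\mapsto(\delta h(c_k))_k$ is onto $\bC^{2q}$. Its cokernel is $H^1(C_0,L^2)$.

A section of $\cO(E+E')$ on $C_0$ is a Laurent polynomial $h=\sum_{|j|\le q}h_jx^j$ such that $\delta h=\sum_{j\ne0}(1-\zeta^j)h_jx^j$ vanishes at all $c_k$. These $2q$ general points impose independent conditions on the $2q$ monomials, so $h$ is constant.

Let $h$ be a function on $C_0$ with poles bounded by $F+E$. Then $\delta h$ vanishes at $\infty$ and at the $c_k$, so $r=\delta h/\delta f$ is a polynomial in $1/x$ of degree at most $q+1$. For $z\in F$, both $r(z)$ and $r(z/\zeta)$ equal the ratio of the residues of $h$ and $f$ at $z$. Hence $r(x)-r(x/\zeta)$ vanishes on $F$ and at $\infty$, and so vanishes identically. As $q+1<2q$, the function $r$ is constant. Now $h-rf$ is a function of $x^{2q}$ whose only possible pole is at $0$, of order at most $q$. It is constant, which proves $h^0(L(E))=2$. The substitution $x\mapsto1/x$ gives $h^0(L(E'))=2$.

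Next we make $E$ reduced. Put $u=x^q-\epsilon$ with $\epsilon\ne0$ small. For $\epsilon=0$ the pairs $(c_k,\zeta c_k)$ are transverse solutions of
\[
f(c)=f(c'),\qquad u(c)=-u(c'),
\]
so they move to nearby solutions. Glue these instead, and let $E$ be the zero divisor of $u$. The vanishing statements persist by semicontinuity. Condition (c) holds because the $q$ distinct points of $E$ are close to $0$ and $f$ is \'etale over $f(0)$. The function $u^2$ descends to the nodal curve and $u$ does not, so $\eta=\cO(E-E')$ has order $2$.

Finally, all the data extend over a versal deformation of this stable curve. The map $f$ extends because $H^1(f^*T_{\bP^1})=H^1(L^2)=0$, and it does so uniquely up to automorphisms of $\bP^1$ because $h^0(L^2)=3$. The bundle $\eta$ extends uniquely because the 2-torsion of the relative generalized Jacobian is \'etale. The codifferential of the difference map $(E,E')\mapsto\cO(E-E')$ is, up to signs, the restriction $H^0(K)\to H^0(K|_{E+E'})$, which is bijective by (b). So $(E,E')$ extends subject to (a). Conditions (b) and (c) are open, and any nearby smooth curve proves the lemma.
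\end{proof}

\section{Algebraic equivalences}

We begin with the relations. The first assertion below also follows from the class formula in \cite{A12}.

\begin{lemma}\label{sum}
For a pencil $f$ of degree $n\ge3$, the class $[V^+]+[V^-]$ is tautological and depends only on $n$ and on the double cover. The class $[V^+]-[V^-]$ is homologically trivial.
\end{lemma}

\begin{proof}
The $k$-fold fiber product of $C$ over $\bP^1$ is the pull-back to $C^k$ of the small diagonal of $(\bP^1)^k$. It is therefore algebraically equivalent to $n^{k-1}$ times the sum of the coordinate axes through a point $(o,\dots,o)$. By inclusion and exclusion over the partitions of $\{1,\dots,n\}$, the curve $D$ is a universal integer combination of the images of these fiber products under the diagonal embeddings $C^k\to C^n$. So $[D]$ is a combination, with coefficients depending only on $n$, of the curves
\[
\{x_i=x\text{ for }i\in I,\ x_i=o\text{ for }i\notin I\}_{x\in C},\qquad\emptyset\ne I\subset\{1,\dots,n\}.
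\]
The preimage of such a curve in $\tC^n$ is a union of copies of $\tC$, on each of which $\Sigma$ is a translate of an integer multiple of $\psi$. The operator $4_*$ is invertible on $A^*(P)$ and on $\mathscr T(P,\tC)$, so \eqref{gamma} gives the first assertion.

The homology class of $\Gamma^+-\Gamma^-$ is negated by every $\sigma_k$, so it lies in $H_1(\tC,\bQ)^{\otimes n}$. It has degree $2<n$ and hence vanishes.
\end{proof}

Assume \eqref{num} again. Let $\mathscr R^\circ$ be the open part of the moduli stack of connected \'etale double covers over which $C$ has exactly $N$ pencils of degree $n$. It is irreducible. The pairs formed by a pencil $L_i$ and a component of $\Nm^{-1}(L_i)$ define an \'etale cover of $\mathscr R^\circ$ of degree $2N$. Let $M$ be its monodromy group, and let $H\subset M$ be the subgroup that fixes every pencil. The action of $H$ on the two components over $L_i$ is a character $\chi_i\colon H\to\{\pm1\}$.

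\begin{lemma}\label{sym}
The group $M$ acts on the pencils as the full symmetric group $S_N$.
\end{lemma}

\begin{proof}
Over the moduli space of curves this is a theorem of Eisenbud and Harris \cite{EH87}. Pass to curves with level $2$ structure. The new monodromy group is a normal subgroup of $S_N$, and the quotient is also a quotient of the simple group $\mathrm{Sp}(2g,\mathbb Z/2)$. Since $S_N$ has no non-abelian simple quotient, the group is unchanged. It is therefore also unchanged on the intermediate cover given by the choice of $\eta$.
\end{proof}

\begin{lemma}\label{signs}
If $s\ge2$, the characters $\chi_1,\dots,\chi_N$ are distinct and non-trivial.
\end{lemma}

\begin{proof}
Conjugation by $M$ permutes the $\chi_i$ through $S_N$. So it is enough to show that two of them differ.

Take a chain of elliptic curves $X_1,\dots,X_g$, with points $y_i,y_i'\in X_i$ whose difference is not torsion, and with $y_i'$ glued to $y_{i+1}$. We choose all these data over $\bC$, except that $y_3'$ is the generic point of $X_3$. The chain is then defined over $k=\bC(X_3)$. Give it an \'etale double cover that is connected over $X_3$ and trivial over the other components. Smooth the chain over $k[[t]]$ with regular total space, and lift the cover.

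Recall the limit pencils of degree $n$ on the chain, see for example \cite{LT}. They are indexed by the $N$ words with $s+1$ zeros and $s+1$ ones in which no initial segment has more ones than zeros. The vanishing orders $(m_0,m_1)$ are $(0,1)$ at $y_1$. If they are $(m_0,m_1)$ at $y_i$ and the $i$-th letter is $j$, then the aspect on $X_i$ has line bundle
\[
\cO\big(m_jy_i+(n-m_j)y_i'\big),
\]
and the orders at $y_{i+1}$ are obtained by adding $1$ to $m_{1-j}$. These limit pencils are refined, isolated and defined over $k$. By the smoothing theorem \cite[Thm.~3.4]{EH86}, each is the limit of a pencil on the geometric generic fiber. That fiber has finitely many pencils, hence at most $N$. Thus specialization is a bijection, the generic fiber lies in $\mathscr R^\circ$, and the Galois group of $k((t))$ fixes every pencil. This Galois group therefore acts through $H$.

Since $s\ge2$, there are pencils $L,L'$ whose words begin with $000$ and $001$. For both, the orders at $y_3$ are $(0,3)$. The relative Jacobian $J$ is an abelian scheme over $k[[t]]$. The section $L-L'$ of $J$ specializes to a point of $\prod X_i$ with third coordinate $3(y_3'-y_3)$.

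The components of the fibers of $\Nm$ are parametrized by the \'etale isogeny $J'\to J$ dual to $J\to J/\langle\eta\rangle$. On the special fiber, this isogeny is pulled back from a connected double cover of $X_3$. That cover stays connected after pull-back by multiplication by $3$, so it has no $k$-point over $3(y_3'-y_3)$. Hence some element of the Galois group exchanges the two components of $\Nm^{-1}(L-L')$. It acts with different signs over $L$ and over $L'$.
\end{proof}

Choose a variety that is smooth over $\mathscr R^\circ$ with irreducible non-empty fibers, for instance by fixing a pluricanonical embedding of $\tC$. Let $\mathbb K$ be its function field. A very general fiber of the resulting family is isomorphic, together with its special curves, to the geometric generic fiber, by an isomorphism over some field isomorphism $\bC\simeq\overline{\mathbb K}$, see \cite[Lem.~2.1]{Vi13}. We may therefore work over $\overline{\mathbb K}$. The group $\mathrm{Gal}(\overline{\mathbb K}/\mathbb K)$ acts on $A^*(P)$, respects the gradings and fixes $\mathscr T(P,\tC)$ pointwise. It surjects onto $M$ and permutes the classes $[V_i^\pm]$ accordingly. Put
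\[
e_i=[V_i^+]_{(s)}-[V_i^-]_{(s)}\in A^{p-1}(P)_{(s)}.
\]

\begin{lemma}\label{nonzero}
For every $s\ge1$ and every $i$ we have $e_i\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal Z=\Sigma_*(\Gamma^+-\Gamma^-)$ for the pencil $L_i$. Choose rational numbers $c_k$, almost all zero, such that $\sum c_kk_*$ is the projector onto the $(s)$-component of 1-cycles, with $\sum c_kk^{s+2}=1$.

Suppose that $e_i=0$. By \eqref{gamma}, a positive multiple of $\sum c_kk_*\mathcal Z$ is algebraically equivalent to zero over $\overline{\mathbb K}$. Up to rational equivalence, such a cycle is the push-forward of an algebraically trivial divisor on a smooth projective surface, possibly disconnected. Indeed, one resolves the surfaces that realize the equivalence. Spreading out, we find a variety $B$, smooth over $\mathscr R^\circ$, and a relation
\[
m\sum c_kk_*\mathcal Z=\iota_*\mathcal D\quad\text{in }CH^{p-1}(\mathcal P)_\bQ,\qquad m>0,
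\]
where $\iota$ and $\mathcal D$ are as in Proposition \ref{van} at every point of $B$. After shrinking $B$, the normalizations of $\Gamma^\pm$ form smooth families.

By Lemma \ref{sym}, the double covers in $\mathscr R^\circ$ with a chosen pencil form an irreducible family, and $B$ dominates it. By Lemma \ref{exist}, some fiber over $B$ has an admissible pair. Let $\xi$ be the class provided by Lemma \ref{key}. Since $k^*\xi=k^{s+2}\xi$, formula \eqref{proj} gives
\[
\langle\iota_*\mathcal D,\xi\rangle=m\langle\mathcal Z,\xi\rangle\ne0.
\]
This contradicts Proposition \ref{van}.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a very general Prym variety of dimension $p=2s+1\ge5$. The $N$ classes $[V_i^+]-[V_i^-]$, and already their components $e_i$, are linearly independent modulo $\mathscr T(P,\tC)$. The $\bQ$-vector space of algebraic equivalences among the $2N$ special curves has dimension $N-1$ and is spanned by the relations $V_i^++V_i^-\sim V_j^++V_j^-$.
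\end{theorem}

\begin{proof}
The preimage of $H$ in the Galois group acts on $e_i$ by $\chi_i$, and it acts trivially on the tautological ring. By Lemmas \ref{signs} and \ref{nonzero}, the $e_i$ are non-zero eigenvectors for distinct non-trivial characters. Hence they are independent modulo $\mathscr T(P,\tC)$. That ring is graded, so the same holds for the classes $[V_i^+]-[V_i^-]$.

By Lemma \ref{sum}, the class $T=[V_i^+]+[V_i^-]$ is tautological and independent of $i$. It is non-zero because it has positive degree. A relation $\sum(a_i[V_i^+]+b_i[V_i^-])=0$ can be written as
\[
\sum(a_i+b_i)\,T+\sum(a_i-b_i)\big([V_i^+]-[V_i^-]\big)=0.
\]
It holds if and only if $a_i=b_i$ for all $i$ and $\sum a_i=0$.
\end{proof}

\begin{remark}
The hypothesis $p\ge5$ is needed. For $p=3$ both trigonal pencils give the Ceresa cycle of the same genus $3$ curve, so $e_1=\pm e_2$.

For $p=5$ we recover the theorem of \cite{AV} without using \cite{Fa96}. Monodromy permutes the $27$ Abel-Prym curves transitively \cite[Thm.~4.2]{Do92}, so $e_1\ne0$ forces $[\tC]_{(2)}\ne0$. The tetragonal relation is $T_{(2)}=-[\tC]_{(2)}$, while $T_{(0)}=2[\tC]_{(0)}$. Thus $[\tC]$, $T$ and the five differences are independent. The $27$ curves then satisfy at most $20$ independent relations, and the tetragonal construction supplies that many.
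\end{remark}

\begin{corollary}\label{griff}
Let $P$ be a very general Prym variety of dimension $p=2s+1\ge5$. For every $j$ with $p/2<j<p$, the subspace $A^j(P)_{(s)}$ of $\Griff^j(P)_\bQ$ contains $N$ classes that are linearly independent modulo $\mathscr T(P,\tC)$.
\end{corollary}

\begin{proof}
The hard Lefschetz theorem for Chow groups \cite{Ku93} says that multiplication by $\theta^{s-1}$ maps $A^{s+1}(P)_{(s)}$ isomorphically onto $A^{p-1}(P)_{(s)}$. It holds modulo algebraic equivalence because the inverse is a correspondence. Hence the classes $\theta^{j-s-1}\mathcal F(e_i)$ are non-zero for $s+1\le j\le2s$. They are again eigenvectors for the characters $\chi_i$.
\end{proof}

Our last result covers Prym varieties of both parities. The Brill-Noether number of a pencil of degree $n$ in genus $g$ is $\rho=2n-2-g$.

\begin{corollary}\label{gonal}
Let $n\ge3$ and $g\ge2n-2$. Let $f\colon C\to\bP^1$ be a very general simply branched cover of degree $n$ and genus $g$, and let $\tC\to C$ be any connected \'etale double cover. Then $V^+-V^-$ has infinite order in the Griffiths group of $P$.
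\end{corollary}

\begin{proof}
The tower $\tC\to C\to\bP^1$ has monodromy group $W(D_n)$, and its local monodromies are reflections. The Hurwitz space of such towers is irreducible \cite{Ka06}. Algebraic equivalence is preserved by specialization \cite[\S20.3]{Fu98}, so it is enough to find one tower with $[V^+]\ne[V^-]$ in each genus. For $g=2n-2$ this is Lemma \ref{nonzero}.

Given such a tower in genus $g$, attach a line $R$ to $\bP^1$ at a branch point of $f$. Over $R$, attach to the ramification point an elliptic curve $X$ that covers $R$ with degree $2$ and is ramified at the node. Attach a copy of $R$ to each other point of that fiber. This is an admissible cover of genus $g+1$, and it can be smoothed \cite[\S4]{HM82}. Extend $\tC\to C$ trivially over the new components, and then over the smoothing.

The curves are of compact type, so the Prym varieties form an abelian scheme with special fiber $P\times X$. The map $\psi$ extends over the total space of the double covers, because that surface has only rational double points and abelian varieties contain no rational curves. On the special fiber, its projection to $P$ is a translate of the original $\psi$ on $\tC$ and is constant on every new component.

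The part of the limit of $\Gamma^\pm$ that dominates $\bP^1$ is the curve $\Gamma^\pm$ of the original tower, with multiplicity one. The rest lies over $R$ and is contracted in $P$. So specializing $\Sigma_*(\Gamma^+-\Gamma^-)$ and projecting to $P$ gives the corresponding class of the original tower, which is non-zero. By \eqref{gamma} we have $[V^+]\ne[V^-]$ on the very general fiber of the smoothing, and the corollary follows by induction on $g$.
\end{proof}

\end{document}
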